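\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\td{\mathrm{d}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\HH{\mathbb{H}}

\begin{document}

\title{{\bf\large On Dynamic Deviation Measures in General Filtrations\\ and the Optimal Domination Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract.} Pistorius and Stadje showed that, in a Brownian--Poisson filtration, sublinear, lower semi-continuous and dominated dynamic deviation measures are solutions of backward SDEs. We extend this characterisation to arbitrary filtrations and determine which hypotheses it needs. A lower semi-continuous family has a unique driver, without convexity, homogeneity, domination or finiteness. For a finite convex family lower semi-continuity may be dropped instead, at the price of finitely many explicit terms carried by atoms of the filtration. In the Brownian--Poisson case these terms vanish at all positive times. Finally, we show that the backward SDE has square-integrable solutions if the family is dominated by an affine function of the conditional standard deviation. When the filtration has no atoms at positive times this condition is also necessary, even without convexity.}
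\end{quote}

\section{Introduction}

Deviation measures quantify the risk of a position by its spread around the mean. Their use goes back to Markowitz (1952), and their axiomatic theory to Rockafellar {\em et al.}~(2006). Pistorius and Stadje (2017), henceforth PS,\footnote{We use the numbering of the arXiv version of April 2016.} made this theory dynamic, taking the conditional variance formula as the model for time-consistency. They work in the filtration of a Brownian motion and a Poisson random measure. Their main result (Theorem~3.2) states that a dynamic deviation measure dominated by a multiple of the expected integrated volatility is the square-integrable solution of a backward stochastic differential equation (BSDE) with a sublinear driver. Without domination they obtain an integral representation by convex duality (Theorem~4.1). In this paper we remove the assumption on the filtration, show that either one of convexity and lower semi-continuity can be dispensed with, and find the optimal domination condition.
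\smallskip

\noindent{\bf Dynamic deviation measures.} Let $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ be any filtered probability space satisfying the usual conditions; $\F_0$ need not be trivial. We write $L^2=L^2(\F_T)$, with norm $\|\cdot\|$. For $X\in L^2$ let $X_t$ be the c\`adl\`ag version of $\E[X|\F_t]$, and let
$$\sigma_t(X)=\E[(X-X_t)^2|\F_t]^{1/2}$$
be the conditional standard deviation. We consider families $D=(D_t)_{t\in[0,T]}$ of maps from $L^2$ to the $\F_t$-measurable random variables with values in $[0,\infty]$, and put $F(X)=\E[D_0(X)]$. With $0\cdot\infty=0$, the axioms are as follows.
\begin{itemize}
\item[(D0)] {\em Locality}: $D_t(I_BX)=I_BD_t(X)$ for $B\in\F_t$.
\item[(D1)] {\em Translation Invariance}: $D_t(X+m)=D_t(X)$ for $m\in L^\infty(\F_t)$.
\item[(D2)] {\em Positive Homogeneity}: $D_t(\theta X)=\theta D_t(X)$ for $\theta\in L^\infty_+(\F_t)$.
\item[(D3)] {\em Subadditivity}: $D_t(X+Y)\le D_t(X)+D_t(Y)$.
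\item[(D4)] {\em Positivity}: $D_t(X)=0$ precisely when $X$ is $\F_t$-measurable.
\item[(D5)] {\em Lower Semi-Continuity}: $F$ is lower semi-continuous on $L^2$.\footnote{PS require $D_t(X)\le\liminf_n D_t(X^n)$ whenever $X^n\to X$ in $L^2$. The case $t=0$ implies our (D5) by Fatou's lemma. If $\F_t$ is atomless their inequality has to be read along a subsequence: consider $X^n=I_{B_n^c}X$ with $B_n\in\F_t$, $\P(B_n)\to0$ and $\limsup_nB_n=\Omega$. In that form it follows from Theorem~\ref{main}.}
\item[(D6)] {\em Time-Consistency}: $D_s(X)=D_s(X_t)+\E[D_t(X)|\F_s]$ for $s\le t$.
\end{itemize}
A {\em dynamic deviation measure} in the sense of PS is an $L^2$-valued family satisfying (D1)--(D6). Since (D0) is a special case of (D2), it belongs to the following larger class.

\begin{definition}
A family $D$ is {\em recursive} if it satisfies {\rm(D0), (D1)} and {\rm(D6)}. It is called {\em finite}, {\em convex}, {\em positively homogeneous} or {\em sublinear} if $F$ has the property in question.
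\end{definition}

\noindent{\bf Main results.} We prove three theorems on recursive families.

(1) Under (D5) alone, $D$ is given by a unique lower semi-continuous driver, and conversely (Theorem~\ref{main}). If $L^2$ is separable one driver represents $D$ on all of $L^2$. In general there is one for each countable system of orthogonal martingales.

(2) If $D$ is finite and convex, no continuity need be assumed. Then $D$ is the sum of a family as in (1) and finitely many terms carried by atoms of the filtration (Theorem~\ref{nolsc}). In the setting of PS it follows that (D5) is redundant at every $t>0$, though not at $t=0$. If convexity and (D5) are both dropped, a driver need not exist (Example~\ref{exnodriver}).

(3) Under (D5), the BSDE has a square-integrable solution for every $X\in L^2$ provided that, for some $\xi\in L^2_+$ and some constant $\lambda\ge0$,
\begin{equation}\label{dom}
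D_t(X)\le\xi+\lambda\,\sigma_t(X)\qquad\text{for all }t\in[0,T],\ X\in L^2.
\end{equation}
This condition is also necessary if $\F_t$ is atomless for all $t>0$, or if $D$ is sublinear (Theorem~\ref{sharp}). It is strictly weaker than the domination condition of PS, but there are dynamic deviation measures for which it fails (Example~\ref{exstrict}).

\begin{remark}[Relation to earlier work]
Apart from PS, the closest work is Stadje (2018). It studies convex, continuous families and uses their representation in the Brownian--Poisson filtration, referring to PS for the proof. Jia and Zhao (2022) treat deviation measures in a Brownian filtration under a different notion of time-consistency. For the parallel theory of dominated dynamic risk measures see Coquet {\em et al.}~(2002) and, for recent results, Ferrari {\em et al.}~(2026).

Several of our tools are classical. That lower semi-continuous, disjointly additive functionals on Lebesgue spaces are integral functionals is due to Hiai (1979) and Buttazzo and Dal Maso (1983). We reduce Theorem~\ref{main} to a statement of this type, and include a proof of the version we need. Confining discontinuities to finitely many points by means of disjointly supported elements is an idea of Bade and Curtis (1960). That coefficients in BMO preserve square-integrability is well known; see Delbaen and Tang (2010). This does not give the sufficiency of \eqref{dom} for non-convex drivers, as Example~\ref{exnonconvex} shows. The necessity of \eqref{dom} is in the spirit of Krasnosel'skii's growth theorem for superposition operators; see Appell and Zabrejko (1990).
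\end{remark}

\noindent{\bf Contents.} Section~\ref{sec2} defines $g$-deviation measures in a general filtration. The characterisation theorem is proved in Section~\ref{sec3}, and lower semi-continuity is removed in Section~\ref{sec4}. Section~\ref{sec5} treats the domination condition. In Section~\ref{sec6} we combine the results in the setting of PS and show that they are sharp.

\section{$g$-deviation measures}\label{sec2}

Let $\mathcal P$ be the predictable $\sigma$-algebra on $\bar\Omega=(0,T]\times\Omega$, and write $\int_s^t$ for $\int_{(s,t]}$. For $C\in\mathcal P$ and $X\in L^2$ put $\Pi_CX=\int_0^TI_C\,\td X_s$. The operators $\Pi_C$ are orthogonal projections in $L^2$, and
$$\Pi_C\Pi_{C'}=\Pi_{C\cap C'},\qquad \Pi_{(s,t]\times B}X=I_B(X_t-X_s)\quad(B\in\F_s).$$
The following notion takes the place of the Brownian--Poisson martingale representation.

\begin{definition}
A {\em frame} is a sequence $M=(M^i)_{i\ge1}$ of strongly orthogonal square-integrable martingales together with an integrable, increasing, predictable process $A$, all c\`adl\`ag and null at zero, such that $\langle M^i\rangle=\int_0^\cdot I_{\Gamma_i}\td A$ for some sets $\Gamma_i\in\mathcal P$.
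\end{definition}

Given a frame, let $\mu$ be the finite measure $\mu(C)=\E[\int_0^TI_C\,\td A]$ on $\mathcal P$, and let
$$\Z_t(\omega)=\{z\in\ell^2:\ z_i=0\text{ whenever }(t,\omega)\notin\Gamma_i\}.$$
Denote by $\HH$ the space of predictable $H\in L^2(\mu;\ell^2)$ with $H_t\in\Z_t$. Denote by $L^2_M$ the closed subspace of those $X\in L^2$ for which
$$X=X_0+\sum_i\int_0^TH^{X,i}_s\,\td M^i_s$$
for some $H^X\in\HH$. The process $H^X$ is unique, $\langle X\rangle=\int_0^\cdot|H^X|^2\td A$, and $H^{\Pi_CX}=I_CH^X$. We say that the frame {\em contains} $X$ if $X\in L^2_M$, and that it is {\em complete} if $L^2_M=L^2$.

Every sequence $(X^n)$ in $L^2$ is contained in a frame, by the orthogonalisation of Kunita and Watanabe (1967). Indeed, let $N^n$ be the component of $(X^n_t-X^n_0)_t$ that is strongly orthogonal to $N^1,\dots,N^{n-1}$. Put $A=\sum_n2^{-n}\langle N^n\rangle/(1+\|N^n_T\|^2)$, write $\td\langle N^n\rangle=c^n\td A$ with $c^n$ predictable, and let $M^n=\int_0^\cdot I_{\{c^n>0\}}(c^n)^{-1/2}\td N^n$. In particular, a complete frame exists if $L^2$ is separable.

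\begin{definition}
A {\em driver} for a frame is a $\mathcal P\otimes\mathcal B(\ell^2)$-measurable function $g:\bar\Omega\times\ell^2\to[0,\infty]$ that is lower semi-continuous in $z\in\ell^2$ and vanishes at $z=0$. The {\em $g$-deviation measure} is
\begin{equation}\label{Dg}
D^g_t(X)=\E\left[\int_t^Tg(s,H^X_s)\,\td A_s\,\Big|\,\F_t\right],\qquad X\in L^2_M.
\end{equation}
\end{definition}

Properties of drivers, and relations between them, are understood to hold for $\mu$-a.e.\ $(t,\omega)$ simultaneously for all arguments in $\Z_t(\omega)$. We put
$$V^X_t=\int_0^tg(s,H_s^X)\,\td A_s,\qquad F^g(X)=\E[V_T^X]=\int g(H^X)\,\td\mu .$$
The associated BSDE is
\begin{equation}\label{bsde}
\td Y_t=-g(t,H^X_t)\,\td A_t+\td N_t,\qquad Y_T=0,
\end{equation}
where $Y$ is c\`adl\`ag and adapted, $Y_0$ is integrable, and $N$ is a martingale null at zero. Any solution satisfies $V_T^X=Y_0+N_T$. So a solution exists if and only if $F^g(X)<\infty$, and it is then given uniquely by $Y=D^g(X)$ and $N_t=\E[V_T^X|\F_t]-\E[V_T^X|\F_0]$. We call the solution {\em square-integrable} if $\sup_t|Y_t|$ and $N_T$ belong to $L^2$. By Doob's inequality this holds if and only if $V^X_T\in L^2$. In a complete frame we then have $\td N=\sum_iZ^i\td M^i$ for some $Z\in\HH$.

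\begin{proposition}\label{compare}
Let $g$ and $g'$ be drivers for the same frame.

\noindent{\bf (i)} $F^g\le F^{g'}$ if and only if $g\le g'$.

\noindent{\bf (ii)} $F^g$ is convex, subadditive or positively homogeneous if and only if $g$ is.

\noindent{\bf (iii)} $D^g$ satisfies {\rm(D4)} on $L^2_M$ if and only if $g(t,z)>0$ for $z\ne0$.
\end{proposition}

\begin{proof}
The implications `$\Leftarrow$' are clear from \eqref{Dg}. For the converses we use measurable selection (Castaing and Valadier (1977), Theorems III.22 and III.23): if $S$ is Polish and $G\in\mathcal P\otimes\mathcal B(S)$, then the projection of $G$ on $\bar\Omega$ is $\mu$-measurable, and there is a predictable $S$-valued process whose graph lies in $G$ $\mu$-a.e.\ on this projection.

(i) If $g\le g'$ fails, we obtain $C\in\mathcal P$ with $\mu(C)>0$ and a predictable $H$ such that $H\in\Z$ and $g(H)>g'(H)$ on $C$. Shrinking $C$, we may assume that $H$ and $g'(H)$ are bounded on $C$. Then $I_CH\in\HH$ and $\int g(I_CH)\td\mu>\int g'(I_CH)\td\mu$.

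(ii) Suppose $F^g(\theta X+\theta'X')\le\theta F^g(X)+\theta'F^g(X')$ for all $X,X'$ and some fixed $\theta,\theta'\ge0$. The same argument with $S=\ell^2\times\ell^2$ gives $g(\theta z+\theta'z')\le\theta g(z)+\theta'g(z')$. We apply this to the rational pairs of the form $(\theta,1-\theta)$, $(1,1)$ or $(\theta,0)$, and pass to real $\theta$ by lower semi-continuity. In the last case equality follows on replacing $(\theta,z)$ by $(1/\theta,\theta z)$.

(iii) If $g$ is not strictly positive off the origin, selection yields $H\in\HH\setminus\{0\}$ with $g(H)=0$. This contradicts (D4) at $t=0$.
\end{proof}

\begin{example}\label{exBP}
The {\em Brownian--Poisson filtration} of PS is generated by a Brownian motion $W$ of dimension $d\ge1$ and an independent Poisson random measure with L\'evy measure $\nu$. A complete frame consists of $W^1,\dots,W^d$ and the compensated Poisson integrals of an orthonormal basis of $L^2(\nu)$, padded with zeros if necessary. Here $A_t=t$, $\Z_t\cong\mathbb R^d\times L^2(\nu)$, and \eqref{bsde} is the BSDE of PS. They call $D$ {\em $\lambda$-dominated} if $D\le D^g$ for $g(z)=\lambda|z|$.
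\end{example}

\section{Characterisation theorem}\label{sec3}

\begin{theorem}\label{main}
A family $D$ is recursive and satisfies {\rm(D5)} if and only if for every frame there is a driver $g$ with $D=D^g$ on $L^2_M$. The driver is unique. If a complete frame exists, it suffices to have $D=D^g$ for one complete frame.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition~\ref{compare}(i).

For `$\Leftarrow$', note that each instance of an axiom involves countably many random variables, so that we may work in one frame containing them all. For $B\in\F_t$ and $m\in L^\infty(\F_t)$ we have $H^{I_BX}=I_BH^X$ and $H^{X+m}=H^X$ on $(t,T]$. Also $H^{X_t}=I_{(0,t]}H^X$. Since $g(0)=0$, this gives (D0), (D1) and (D6). If $X^n\to X$ in $L^2$, every subsequence has a further subsequence along which $H^{X^n}\to H^X$ $\mu$-a.e. Hence (D5) follows from Fatou's lemma.

The implication `$\Rightarrow$' rests on three lemmas, which are proved at the end of the section. Let $\A$ be the algebra of the sets $\bigcup_i(t_i,t_{i+1}]\times B_i$, where $0=t_0<\dots<t_n=T$ and $B_i\in\F_{t_i}$. It generates $\mathcal P$.

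\begin{lemma}\label{additive}
Let $D$ be recursive and $X\in L^2$. Then
\begin{align}
\E[I_BD_t(X)]&=F(\Pi_{(t,T]\times B}X),\qquad B\in\F_t,\label{recover}\\
F(X)&=F(\Pi_CX)+F(\Pi_{C^c}X),\qquad C\in\A.\label{split}
\end{align}
If {\rm(D5)} holds, then \eqref{split} holds for all $C\in\mathcal P$.
\end{lemma}

Now fix a frame. For $H\in\HH$ let $f(H)=F(\sum_i\int_0^TH^i\td M^i)$, and let $\HH_f=\{H\in\HH:f(H)<\infty\}$. The function $f$ is lower semi-continuous on $\HH$.

\begin{lemma}\label{density}
For each $H\in\HH_f$ there is a predictable $a_H\ge0$ with $f(I_CH)=\int_Ca_H\,\td\mu$ for all $C\in\mathcal P$.
\end{lemma}

Let $\mathcal O$ be a countable base of the topology of $\ell^2$. For $U\in\mathcal O$ let $\gamma_U$ be the $\mu$-essential infimum, over $H\in\HH_f$, of the processes $a_H+\infty\cdot I_{\{H\notin U\}}$. An essential infimum is the infimum of a countable subfamily. So there is one sequence $(H^{(j)})$ in $\HH_f$, with $H^{(1)}=0$ and $a_{H^{(1)}}=0$, such that for all $U\in\mathcal O$ we may take
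$$\gamma_U(t,\omega)=\inf\{a_{H^{(j)}}(t,\omega):\ j\ge1,\ H^{(j)}_t(\omega)\in U\}.$$
Define
\begin{equation}\label{defg}
g(t,\omega,z)=\sup_{U\in\mathcal O}\gamma_U(t,\omega)I_U(z).
\end{equation}
This function is jointly measurable, lower semi-continuous in $z$, and zero at $z=0$. It is therefore a driver.

\begin{lemma}\label{identify}
For every $H\in\HH$ we have $f(H)=\int g(H)\,\td\mu$.
\end{lemma}

For $X\in L^2_M$ and $B\in\F_t$, \eqref{recover} and Lemma~\ref{identify} give
$$\E[I_BD_t(X)]=\int_{(t,T]\times B}g(H^X)\,\td\mu=\E[I_BD^g_t(X)].$$
Hence $D_t(X)=D^g_t(X)$.
\end{proof}

\subsubsection*{Proofs of Lemmas \ref{additive}, \ref{density} and \ref{identify}}

\begin{proof}[Proof of Lemma~\ref{additive}]
By (D0), $D_t(0)=0$. Applying (D0) to the sets $\{|m|\le n\}$ shows that (D1) extends to all $m\in L^2(\F_t)$. In particular $D_T=0$. Now (D6), applied to $I_B(X-X_t)$ with $s=0$, gives \eqref{recover}.

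Let $C=\bigcup_i(t_i,t_{i+1}]\times B_i$ and $\Delta_iX=X_{t_{i+1}}-X_{t_i}$. Iterating (D6) gives $F(X)=\sum_i\E[D_{t_i}(\Delta_iX)]$. Since $\Delta_i\Pi_CX=I_{B_i}\Delta_iX$, it also gives $F(\Pi_CX)=\sum_i\E[I_{B_i}D_{t_i}(\Delta_iX)]$. Adding the corresponding formula for $C^c$ yields \eqref{split}.

Assume (D5) and let $C\in\mathcal P$. Choose $C_n\in\A$ with $\E[\int_0^TI_{C_n\triangle C}\,\td\langle X\rangle]\to0$, and put $X'=\Pi_CX$ and $X''=\Pi_{C^c}X$. Then $\Pi_{C_n}X\to X'$ and $\Pi_{C_n^c}X\to X''$. By \eqref{split} for $C_n$ and (D5), $F(X)\ge F(X')+F(X'')$. For the opposite inequality consider $X^n=\Pi_{C_n}X'+\Pi_{C_n^c}X''$, which converges to $X-X_0$. By \eqref{split} for $C_n$ and the non-negativity of $F$,
$$F(X^n)=F(\Pi_{C_n}X')+F(\Pi_{C_n^c}X'')\le F(X')+F(X'').$$
So (D5) gives $F(X)=F(X-X_0)\le F(X')+F(X'')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{density}]
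By Lemma~\ref{additive}, $C\mapsto f(I_CH)$ is a finite, non-negative, finitely additive set function on $\mathcal P$. If $C_n\uparrow C$, monotonicity and lower semi-continuity give $f(I_{C_n}H)\uparrow f(I_CH)$. It is therefore a measure. It vanishes on $\mu$-null sets, so the Radon--Nikodym theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{identify}]
If $H\in\HH_f$, then $\gamma_U\le a_H$ a.e.\ on $\{H\in U\}$ for each $U\in\mathcal O$, so that $g(H)\le a_H$ a.e. Hence $\int g(H)\td\mu\le f(H)$ for all $H\in\HH$.

Conversely, suppose $\int g(H)\td\mu<\infty$ and let $\varepsilon>0$. At a.e.\ point $(t,\omega)$, the value $H_t(\omega)$ lies in some $U\in\mathcal O$ of diameter less than $\varepsilon$, and $\gamma_U\le g(H)<\infty$ there. At such a point there is an index $j$ with
$$|H^{(j)}-H|<\varepsilon,\qquad a_{H^{(j)}}\le g(H)+\varepsilon.$$
Let $C_j\in\mathcal P$ be the set on which $j$ is the least such index, and put $G^n=\sum_{j\le n}I_{C_j}H^{(j)}$. By Lemmas~\ref{additive} and \ref{density},
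$$f(G^n)=\sum_{j\le n}\int_{C_j}a_{H^{(j)}}\,\td\mu\le\int g(H)\,\td\mu+\varepsilon\mu(\bar\Omega).$$
Moreover $\limsup_n\int|G^n-H|^2\td\mu\le\varepsilon^2\mu(\bar\Omega)$. As $\varepsilon$ is arbitrary and $f$ is lower semi-continuous, $f(H)\le\int g(H)\td\mu$.
\end{proof}

\section{Representation results without lower semi-continuity}\label{sec4}

A finite convex function on $L^2$ need not be continuous. We show that (D0) and (D6) leave room for only finitely many discontinuous terms, each of the following form.

\begin{definition}
A {\em branch} consists of an interval $J$ with $0\in J\subset[0,T)$ and of atoms $B_t$ of $\F_t$, $t\in J$, such that $B_t\subset B_s$ a.s.\ for $s\le t$. A {\em germ term} on this branch is a family
$$S_t(X)=p(X)\,\frac{I_{B_t}}{\P(B_t)}\quad(t\in J),\qquad S_t(X)=0\quad(t\notin J),$$
where $p:L^2\to[0,\infty)$ is convex, $p(0)=0$, and
\begin{equation}\label{germ}
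p(X)=p\big(I_{B_s}(X_t-X_s)\big)\qquad\text{for all }s\in J,\ t\in[0,T]\setminus J.
\end{equation}
\end{definition}

Thus $p$ depends only on the increments of $X$ arbitrarily close to the end of the branch.

\begin{theorem}\label{nolsc}
A family $D$ is recursive, finite and convex if and only if
$$D=D^r+S^1+\dots+S^n,\qquad n\ge0,$$
where the $S^j$ are germ terms and $D^r$ is a recursive, finite, convex family satisfying {\rm(D5)}. In that case, for every frame there is a convex driver $g$ such that
$$D_t(X)=D^g_t(X),\qquad t\in[0,T],\ X\in L^2_M,$$
outside at most $n$ atoms of $\F_t$, which do not depend on $X$. In particular the equality holds a.s.\ whenever $\F_t$ is atomless.
\end{theorem}

\begin{proof}
The statement on drivers follows from the decomposition, Theorem~\ref{main} and Proposition~\ref{compare}(ii).

For `$\Leftarrow$' it suffices to check that a germ term is recursive, since $\E[S_0(X)]=p(X)$. Let $s\in J$. By \eqref{germ}, $p(X)$ depends only on $I_{B_s}(X-X_s)$. Every $B\in\F_s$ a.s.\ contains $B_s$ or is a.s.\ disjoint from it. This gives (D0) and (D1). For (D6) let $t\ge s$. If $t\notin J$, then $p(X_t)=p(X)$ and $S_t=0$. If $t\in J$, then $p(X_t)=0$ and $\E[S_t(X)|\F_s]=S_s(X)$. For $s\notin J$ all terms vanish.

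We prove `$\Rightarrow$' in three steps. We use that a finite convex function on a Banach space is continuous if it is bounded above near one point, and also if it is lower semi-continuous (Z\u{a}linescu (2002), Section~2.2). By Lemma~\ref{additive}, $\alpha_X(C)=F(\Pi_CX)$ is a finite, non-negative, finitely additive set function on $\A$.

\smallskip\noindent{\bf Step 1:} {\em There are finitely many singularities.} Let $\mathcal I$ be the collection of $C\in\A$ for which $F\circ\Pi_C$ is bounded near $0$, or equivalently continuous on $L^2$. It is an ideal of $\A$.

Suppose that $C_1,C_2,\dots\in\A\setminus\mathcal I$ are disjoint. Choose $X^i=\Pi_{C_i}X^i$ with $\|X^i\|\le2^{-i}$ and $F(X^i)\ge i$, and let $X=\sum_iX^i$. Then $F(X)\ge F(\Pi_{C_i}X)=F(X^i)\ge i$ for all $i$, although $F$ is finite. So the Boolean algebra $\A/\mathcal I$ has no infinite disjoint sequence of non-zero elements, and is therefore finite.

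If $\mathcal I=\A$, then $F$ is continuous and we take $n=0$. Otherwise the atoms of $\A/\mathcal I$ are represented by a partition $C_1,\dots,C_n\in\A$ of $\bar\Omega$. Each $\U_j=\{C\in\A:C_j\setminus C\in\mathcal I\}$ is an ultrafilter of $\A$, and $\mathcal I=\A\setminus\bigcup_j\U_j$.

\smallskip\noindent{\bf Step 2:} {\em Decomposition of $F$.} Put
$$\alpha^r_X(C)=\sup_{R\in\mathcal I}\alpha_X(C\cap R),\qquad p_j(X)=\inf_{C\in\U_j}\alpha_X(C).$$
We claim that
\begin{equation}\label{decomp}
\alpha_X(C)=\alpha_X^r(C)+\sum_{j:\,C\in\U_j}p_j(X),\qquad C\in\A.
\end{equation}
Since $\mathcal I$ is directed upwards, both sides are additive in $C$. So we may assume $C\subset C_j$. The case $C\in\mathcal I$ is trivial. Otherwise $C$ belongs to $\U_j$ and to no other $\U_i$, and a subset $R\in\A$ of $C$ lies in $\mathcal I$ if and only if $C\setminus R\in\U_j$. Hence $\alpha_X(C)-\alpha^r_X(C)=p_j(X)$, as claimed.

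The function $X\mapsto\alpha_X^r(\bar\Omega)$ is finite. It is convex and lower semi-continuous, being a supremum of continuous convex functions. Each $p_j$ is finite and vanishes at $0$. It is convex, being the limit of a decreasing net of convex functions. Also $p_j(\Pi_CX)=p_j(X)$ for $C\in\U_j$.

\smallskip\noindent{\bf Step 3:} {\em Each singularity lies on a branch.} Discard those $j$ with $p_j\equiv0$. Fix one of the others, and $X^*$ with $p_j(X^*)>0$. The set $J=\{t:(t,T]\times\Omega\in\U_j\}$ is an interval containing $0$ but not $T$. For $t\in J$,
$$\mathcal V_t=\{B\in\F_t:(t,T]\times B\in\U_j\}$$
is an ultrafilter of $\F_t$. By \eqref{recover}, $\E[I_BD_t(X^*)]\ge p_j(X^*)$ for all $B\in\mathcal V_t$. As $D_t(X^*)$ is integrable, $\delta=\inf_{B\in\mathcal V_t}\P(B)$ is strictly positive.

Take a decreasing sequence $B^i\in\mathcal V_t$ with $\P(B^i)\to\delta$, and let $B_t=\bigcap_iB^i$. For large $i$ we have $\P(B^i\setminus B_t)<\delta$, so $B^i\setminus B_t\notin\mathcal V_t$ and hence $B_t\in\mathcal V_t$. Since $\P(B_t)=\delta$ is minimal, every member of $\mathcal V_t$ contains $B_t$ a.s. For every $B\in\F_t$, either $B$ or $B^c$ is a member. Thus $B_t$ is an atom, and $\mathcal V_t$ consists exactly of the sets that contain it a.s.

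For $s\le t$ in $J$ we have $B_s\in\mathcal V_t$, so the atoms form a branch. For $s\in J$ and $t\notin J$ we have $(s,t]\times B_s\in\U_j$, so $p_j$ satisfies \eqref{germ}. Let $S^j$ be the resulting germ term. For $B\in\F_t$, the expectation $\E[I_BS^j_t(X)]$ equals $p_j(X)$ if $(t,T]\times B\in\U_j$, and zero otherwise.

Put $D^r=D-\sum_jS^j$. By \eqref{recover} and \eqref{decomp},
$$\E[I_BD^r_t(X)]=\alpha_X^r((t,T]\times B)\ge0,\qquad B\in\F_t.$$
So $D^r$ is non-negative. It is recursive because (D0), (D1) and (D6) are linear in $D$. By Step 2 it is finite and convex and satisfies (D5).
\end{proof}

\section{The optimal domination condition}\label{sec5}

In this section $D$ is recursive and satisfies (D5), so that Theorem~\ref{main} applies. If $F(X)<\infty$, then $V^X$ is the increasing process in the Doob--Meyer decomposition of $D(X)$. So neither $V^X$ nor the BSDE \eqref{bsde} depends on the frame chosen to contain $X$. Put $\Phi(X)=\|V^X_T\|\in[0,\infty]$; this is infinite in every frame if $F(X)=\infty$.

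\begin{theorem}\label{sharp}
Consider the following statements.
\begin{itemize}
\item[{\rm(a)}] $D$ satisfies \eqref{dom} for some $\xi\in L^2_+$ and $\lambda\ge0$.
\item[{\rm(b)}] There is $K>0$ such that $\Phi(X)^2\le K(1+\|X\|^2)$ for all $X\in L^2$.
\item[{\rm(c)}] For every $X\in L^2$ the BSDE \eqref{bsde} has a square-integrable solution.
\end{itemize}
In every filtration {\rm(a)}$\,\Leftrightarrow\,${\rm(b)}$\,\Rightarrow\,${\rm(c)}, and \eqref{dom} implies
\begin{equation}\label{apriori}
\Phi(X)\le16\|\xi\|+10\lambda\|X\|.
\end{equation}
All three statements are equivalent if $\F_t$ is atomless for every $t>0$, or if $D$ is sublinear. If $D$ is convex or positively homogeneous, one may take $\xi=0$ in {\rm(a)}.
\end{theorem}

In the absence of convexity we combine positions by pasting instead of adding them.

\begin{lemma}\label{paste}
Let $(X^n)$ be a finite or infinite sequence in $L^2_M$ with $\sum_n\|X^n\|^2<\infty$. Suppose that at $\mu$-a.e.\ point only finitely many $H^{X^n}$ are non-zero. Then there is $X\in L^2_M$ such that $\|X\|^2\le\sum_n\|X^n\|^2$ and $V^X_T\ge V^{X^n}_T$ for all $n$.
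\end{lemma}

\begin{proof}
At each such point let $H=H^{X^n}$, where $n$ is the least index maximising $g(H^{X^n})$. Then $H$ is predictable and $|H|^2\le\sum_n|H^{X^n}|^2$. Take $X$ with $X_0=0$ and $H^X=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Statement (c) says that $\Phi$ is finite, so (b) implies (c). If $D$ is convex or positively homogeneous, \eqref{recover} gives $D_t(X)\le D_t(nX)/n$. Letting $n\to\infty$ proves the last assertion.

\smallskip\noindent{\bf (a)$\,\Rightarrow\,$(b).} We prove \eqref{apriori}. Conditioning \eqref{dom} on $\F_t$ gives $D_t\le\xi_t+\lambda\sigma_t$. In particular $F$ is finite. Fix $X$ and a frame containing it, and write $H=H^X$ and $V=V^X$. Replacing $X$ by $\Pi_{\{V\le n\}}X$ does not increase $\|X\|$, and it replaces $V_T$ by $\int_0^TI_{\{V\le n\}}\td V\le n$. By monotone convergence we may therefore assume that $V_T$ is bounded.

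For $b>0$ let $C_b=\{|H|^2<b\,g(H)\}$ and $Y^b_t=D_t(\Pi_{C_b}X)=\E[\int_t^TI_{C_b}\td V|\F_t]$. Then $\sigma_t(\Pi_{C_b}X)^2\le bY^b_t$, so
$$Y^b_t\le\xi_t+\lambda\sqrt{bY^b_t}\le\xi_t+\tfrac12\lambda^2b+\tfrac12Y^b_t.$$
By right-continuity it follows that, for every stopping time $\tau\le T$,
\begin{equation}\label{weak}
\E\left[\int_\tau^TI_{C_b}\,\td V\,\Big|\,\F_\tau\right]\le2\xi_\tau+\lambda^2b.
\end{equation}

Let $R_t=\E[V_T|\F_t]$, $R^*=\sup_tR_t$ and $v=\|V_T\|$. Since $V$ is predictable, $v^2=\E[\int_0^TR_{s-}\td V_s]$. Fix $\delta>0$, and for $j\in\mathbb Z$ put
$$G_j=\{2^j<R_-\le2^{j+1}\},\qquad\tau_j=\inf\{t:R_t>2^j\}\wedge T.$$
On $G_j\setminus C_{\delta2^j}$ we have $R_-\,g(H)\le2|H|^2/\delta$. Together these sets contribute at most $2\|X\|^2/\delta$ to $v^2$. Since $G_j\subset(\tau_j,T]$ and $\{\tau_j<T\}\subset\{R^*>2^j\}$, \eqref{weak} gives
$$\E\left[\int_0^TI_{G_j\cap C_{\delta2^j}}R_-\,\td V\right]\le2^{j+1}\,\E\left[I_{\{R^*>2^j\}}(2\xi+\lambda^2\delta2^j)\right].$$
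We sum over $j$, using $\sum_{2^j<x}2^j\le2x$ and $\sum_{2^j<x}4^j\le\frac43x^2$. With Doob's inequality $\|R^*\|\le2v$ we obtain
$$v^2\le\frac2\delta\|X\|^2+8\,\E[\xi R^*]+\frac83\lambda^2\delta\|R^*\|^2\le\frac2\delta\|X\|^2+16\|\xi\|v+\frac{32}3\lambda^2\delta v^2.$$
Taking the infimum over $\delta$ yields $v^2\le16\|\xi\|v+\frac{16}{\sqrt3}\lambda\|X\|v$, which implies \eqref{apriori}.

\smallskip\noindent{\bf (b)$\,\Rightarrow\,$(a).} Let $\lambda^2=11K$ and
$$\beta_t(X)=D_t(X)\,I_{\{D_t(X)>\lambda\sigma_t(X)\}}.$$
By (b) these variables belong to $L^2$. Let $\xi$ be their essential supremum over all $t$ and $X$. Then the inequality in \eqref{dom} holds, and it remains to show $\xi\in L^2$. For this it suffices to prove $\E[\max_iy_i^2]\le32K$ for any finite collection $y_i=\beta_{t_i}(X^i)$, $i=1,\dots,n$, with $t_1\le\dots\le t_n$.

Set $m_0=0$. Inductively, let $B_i=\{y_i>2m_{i-1}\}\in\F_{t_i}$, and let $m_i=y_i$ on $B_i$ and $m_i=m_{i-1}$ elsewhere. Write $m=m_n$. Each selected value is more than twice the preceding one, so
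$$m=\max_iI_{B_i}y_i,\qquad\max_iy_i\le2m,\qquad\sum_iI_{B_i}y_i^2\le\tfrac43m^2.$$
Put $\tilde X^i=I_{B_i}(X^i-X^i_{t_i})$. On $B_i$ we have $y_i>0$, hence $y_i=D_{t_i}(X^i)>\lambda\sigma_{t_i}(X^i)$. Therefore
$$D_{t_i}(\tilde X^i)=I_{B_i}y_i,\qquad\sum_i\|\tilde X^i\|^2\le\frac4{3\lambda^2}\|m\|^2.$$
Let $X$ be obtained from $\tilde X^1,\dots,\tilde X^n$ by Lemma~\ref{paste}. Then $I_{B_i}y_i\le\E[V_T^X|\F_{t_i}]$ for every $i$. Doob's inequality and (b) give
$$\|m\|^2\le4\Phi(X)^2\le4K+\frac{16K}{3\lambda^2}\|m\|^2\le4K+\tfrac12\|m\|^2.$$
As $\|m\|$ is finite, $\|m\|^2\le8K$. Thus $\E[\max_iy_i^2]\le32K$.

\smallskip\noindent{\bf (c)$\,\Rightarrow\,$(b), atomless case.} Suppose that (c) holds and (b) fails. Choose $X^n$ with
\begin{equation}\label{bad}
\Phi(X^n)^2>2n4^n(1+\|X^n\|^2).
\end{equation}
For any $X$ we have $\|X-X_t\|\le\|X\|$, and $V_T^{X-X_t}=V^X_T-V^X_t\uparrow V^X_T$ as $t\downarrow0$. So we may assume that $X^n_{t_n}=0$ for some $t_n>0$.

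The measure $\rho_n(B)=\E[I_B(1+(X^n)^2)]$ is atomless on $\F_{t_n}$. Partition $\Omega$ into at most $2\cdot4^n\rho_n(\Omega)$ sets $B\in\F_{t_n}$ with $\rho_n(B)\le4^{-n}$. For these sets $I_BX^n=\Pi_{(t_n,T]\times B}X^n$ and $V_T^{I_BX^n}=I_BV_T^{X^n}$. Hence the numbers $\Phi(I_BX^n)^2$ add up to $\Phi(X^n)^2$. By \eqref{bad}, one of the sets, say $B_n$, satisfies
$$\Phi(I_{B_n}X^n)^2>n,\qquad\|I_{B_n}X^n\|^2\le4^{-n},\qquad\P(B_n)\le4^{-n}.$$
By the Borel--Cantelli lemma, almost every $\omega$ lies in only finitely many $B_n$. So Lemma~\ref{paste} applies to the sequence $(I_{B_n}X^n)$, in a frame containing all $X^n$. It yields $X\in L^2$ with $\Phi(X)=\infty$, contradicting (c).

\smallskip\noindent{\bf (c)$\,\Rightarrow\,$(b), sublinear case.} In every frame the driver is sublinear, by Proposition~\ref{compare}. Hence $\Phi$ is sublinear. It is lower semi-continuous by Fatou's lemma, as in the proof of Theorem~\ref{main}. If it is finite it is therefore continuous, and so bounded by a multiple of $\|\cdot\|$.
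\end{proof}

For convex or positively homogeneous drivers, \eqref{dom} is a BMO condition on the slope. Define
\begin{equation}\label{kappa}
k_t=\sup_{z\in\Z_t\setminus\{0\}}\frac{g(t,z)}{|z|},\qquad\kappa_t=\E\left[\int_t^Tk_s^2\,\td A_s\,\Big|\,\F_t\right]^{1/2},
\end{equation}
with $\sup\emptyset=0$. The proof below shows that $k$ is predictable.

\begin{proposition}\label{slope}
Let $g$ be a convex or positively homogeneous driver for a complete frame, and let $t\in[0,T]$.

\noindent{\bf (i)} $D^g_t\le\lambda\sigma_t$ on $L^2$ if and only if $\kappa_t\le\lambda$. Hence $D^g$ satisfies \eqref{dom} for some $\xi,\lambda$ if and only if $\sup_s\|\kappa_s\|_\infty<\infty$.

\noindent{\bf (ii)} If $g$ is sublinear, then $D^g_t$ maps $L^2$ into $L^2$ if and only if $\kappa_t\in L^\infty$.
\end{proposition}

\begin{proof}
(i) The drivers $g(t,nz)/n$ increase to a positively homogeneous driver with the same $k$. By monotone convergence, passing to this driver does not affect whether $D^g_t\le\lambda\sigma_t$. So we may assume that $g$ is positively homogeneous. Let $(z^j)$ be dense in the unit ball of $\ell^2$, and let $\pi_s$ be the orthogonal projection onto $\Z_s$. By lower semi-continuity $k_s=\sup_jg(s,\pi_sz^j)$, which is predictable.

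If $\kappa_t\le\lambda$, the Cauchy--Schwarz inequality gives $D^g_t\le\lambda\sigma_t$. For the converse let $k^n=n\wedge\max_{j\le n}g(\pi z^j)$, and let $e^n=\pi z^j$ for the least $j$ attaining the maximum. Take $X$ with $H^X=k^ne^n$, and put $q_n=\E[\int_t^T(k^n)^2\td A|\F_t]<\infty$. Then
$$q_n\le D^g_t(X)\le\lambda\sigma_t(X)\le\lambda\sqrt{q_n}.$$
So $q_n\le\lambda^2$, and we let $n\to\infty$. The second statement follows since we may take $\xi=0$.

(ii) Sufficiency follows from (i). Conversely, suppose that $X\mapsto\|D^g_t(X)\|$ is finite. It is sublinear and lower semi-continuous, hence at most $\lambda\|X\|$ for some $\lambda$. Applying this to $I_B(X-X_t)$ gives $\E[I_BD^g_t(X)^2]\le\lambda^2\E[I_B\sigma_t(X)^2]$ for all $B\in\F_t$. Thus $D^g_t\le\lambda\sigma_t$, and (i) applies.
\end{proof}

\section{The Brownian--Poisson filtration}\label{sec6}

We now work in the setting of Example~\ref{exBP}. There $\F_0$ is trivial and $\F_t$ is atomless for $t>0$, so the three statements of Theorem~\ref{sharp} are always equivalent. Under the axioms of PS we obtain the following classification, which assumes neither domination nor (D5).

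\begin{corollary}\label{BP}
A family of maps $D_t:L^2\to L^2_+(\F_t)$ satisfies {\rm(D1)--(D4)} and {\rm(D6)} if and only if
$$D_t=D^g_t\quad(t>0),\qquad D_0=D_0^g+p,$$
where $g$ is a sublinear driver, strictly positive off the origin, with $\kappa_t\in L^\infty$ for each $t$, and where $p:L^2\to[0,\infty)$ is sublinear with $p(X)=p(X_t-X_0)$ for all $t>0$. The pair $(g,p)$ is unique. Moreover:

\noindent{\bf (i)} {\rm(D5)} holds if and only if $p=0$, that is, $\E[D_t(X)]\to D_0(X)$ as $t\downarrow0$ for every $X$.

\noindent{\bf (ii)} The BSDE \eqref{bsde} has a square-integrable solution for every $X$ if and only if $\sup_t\|\kappa_t\|_\infty<\infty$.

\noindent{\bf (iii)} $D^g$ is $\lambda$-dominated if and only if $k\le\lambda$ a.e.
\end{corollary}

\begin{proof}
The only branch is $J=\{0\}$, $B_0=\Omega$. So `$\Leftarrow$' follows from \eqref{Dg}, Theorems~\ref{main} and \ref{nolsc}, and Proposition~\ref{slope}(ii). For `$\Rightarrow$', Theorem~\ref{nolsc} gives the decomposition with convex $g$ and $p$. By monotone convergence,
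\begin{equation}\label{limit}
D_0^g(X)=\lim_{t\downarrow0}\E[D_t(X)].
\end{equation}
Hence $D_0^g$ is sublinear and determined by $D$. The same then holds for $g$, by Proposition~\ref{compare}, and for the convex function $p=D_0-D_0^g$. If $D^g_0(X)=0$, then $D_t(X)=0$ for all $t>0$, so $X$ is constant by (D4) and the right-continuity of the filtration. Thus $D^g$ satisfies (D4), and $g$ is strictly positive off the origin. Proposition~\ref{slope}(ii) gives $\kappa_t\in L^\infty$.

Part (i) follows from Theorem~\ref{main} and \eqref{limit}, part (ii) from Theorem~\ref{sharp} and Proposition~\ref{slope}(i), and part (iii) from Proposition~\ref{compare}(i).
\end{proof}

\noindent{\bf Examples.} The following examples show that the remaining hypotheses and exceptions are needed.

\begin{example}[The three growth conditions differ]\label{exstrict}
Let $g(t,z)=k_t|z|$. For $k_t=t^{-1/4}$ we have $\kappa_t^2\le2\sqrt T$. So the BSDE always has a square-integrable solution, although $D^g$ is not $\lambda$-dominated for any $\lambda$.\footnote{For $X=\int_0^Ts^{-1/4}\td W^1_s$ we have $\int_0^Tg(s,H_s^X)^2\td s=\infty$. The integrability condition stated in Theorem~4.1 of PS is therefore not necessary. By Corollary~\ref{BP} the exact condition is that $\kappa_t\in L^\infty$ for each $t$.}

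Next let $0<t_1<t_2<\dots\uparrow T$. Choose $B_n\in\sigma(W^1_{t_{2n}}-W^1_{t_{2n-1}})$ with $\P(B_n)=2^{-n}$, and let
$$k_s^2=1+\sum_{n\ge1}\frac{n}{t_{2n+1}-t_{2n}}\,I_{B_n}I_{(t_{2n},t_{2n+1}]}(s).$$
For $t<T$ we have $\kappa_t^2\le T+\sum_{n:\,t_{2n-1}<t}n+\sum_nn2^{-n}$, a finite constant. So $D^g$ is a dynamic deviation measure. But $\kappa_{t_{2n}}^2\ge n$ on $B_n$, so for some $X\in L^2$ the BSDE has no square-integrable solution.
\end{example}

\begin{example}[The exception at time zero occurs]
The variables $X$ with $X_t=X_0$ for some $t>0$ form a linear subspace of $L^2$ that does not contain $W^1_T$. By Zorn's lemma there is a linear functional $\varphi$ that vanishes on this subspace and has $\varphi(W^1_T)=1$. The subspace contains $X-(X_t-X_0)$ for all $X$ and $t>0$. So $p=|\varphi|\neq0$ is admissible in Corollary~\ref{BP}.
\end{example}

\begin{example}[Convexity and (D5) cannot both be dropped]\label{exnodriver}
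For $H\in\HH$ let $\chi^H_s(\omega)=1$ if the path $H(\omega)$ is a.e.\ constant on $(s-1/n,s)$ for some integer $n>1/s$, and let $\chi^H_s(\omega)=0$ otherwise. This process is predictable, since constancy is equivalent to $\int_{s-1/n}^s|H_u|^2\td u=n|\int_{s-1/n}^sH_u\td u|^2$. Put
$$D_t(X)=\E\left[\int_t^T\big(1+\chi_s^{H^X}\big)|H^X_s|\,\td s\,\Big|\,\F_t\right].$$
The value $\chi^H_s(\omega)$ depends only on the path $H(\omega)$ in an arbitrarily small left neighbourhood of $s$. It does not change if the path is multiplied there by a positive constant. Hence $D$ satisfies (D0)--(D2), (D4) and (D6), and it is $2$-dominated.

Suppose that $D$ had the form \eqref{Dg} for some $\mathcal P\otimes\mathcal B(\ell^2)$-measurable $g\ge0$. The sets $(t,T]\times B$, $B\in\F_t$, form a $\pi$-system generating $\mathcal P$, so $g(H)=(1+\chi^H)|H|$ a.e.\ for each $H\in\HH$. Let $e_1$ be the first unit vector, and take $H_s=ce_1$ and $H_s=(c+s)e_1$ with $c\in\mathbb R$. By Fubini's theorem, $g(s,\omega,xe_1)$ equals both $2|x|$ and $|x|$ for a.e.\ $(s,\omega,x)$, which is impossible.
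\end{example}

\begin{example}[Without convexity, \eqref{dom} is not a bound on the slope]\label{exnonconvex}
Let $J_1,J_2,\dots$ be disjoint intervals in $(0,T]$, of lengths $l_n>0$. Put $g(s,z)=2^nl_n^{-1}I_{\{|z|^2>4^n/l_n\}}$ for $s\in J_n$, and $g=0$ elsewhere. On $J_n$ we have $g\le\min(2^n/l_n,\,2^{-n}|z|^2)$. Therefore
$$D^g_t(X)\le\sum_n\min\big(2^n,\,2^{-n}\sigma_t(X)^2\big)\le4\sigma_t(X),$$
and Theorem~\ref{sharp} applies. Yet there are no predictable $a,c\ge0$ with $g(s,z)\le a_s+c_s|z|$ and $\int(a+c^2)\td\mu<\infty$. Indeed, letting $|z|\downarrow2^nl_n^{-1/2}$ and integrating over $J_n\times\Omega$ would give
$$1\le2^{-n}\int a\,\td\mu+\Big(\int_{J_n\times\Omega}c^2\,\td\mu\Big)^{1/2},$$
and the right-hand side tends to zero.
\end{example}

\begin{remark}[Filtrations with atoms]
The implication (c)$\,\Rightarrow\,$(a) of Theorem~\ref{sharp} can fail if neither of its two hypotheses holds. Let $\F_t$ be trivial for $t<T$, let $\F_T$ be non-trivial, and take the conditional variance $D_t=\sigma_t^2$. Then $V_T^X=\mathrm{Var}(X)$ is a constant, so (c) holds while (b) does not.
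\end{remark}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Appell, J. and Zabrejko, P.P. (1990). {\em Nonlinear Superposition Operators}. Cambridge University Press.
\item Bade, W.G. and Curtis, P.C. (1960). Homomorphisms of commutative Banach algebras. {\em Amer. J. Math.} 82, 589--608.
\item Buttazzo, G. and Dal Maso, G. (1983). On Nemyckii operators and integral representation of local functionals. {\em Rend. Mat.} (7) 3, 491--509.
\item Castaing, C. and Valadier, M. (1977). {\em Convex Analysis and Measurable Multifunctions}. Lecture Notes in Mathematics 580, Springer.
\item Coquet, F., Hu, Y., M\'emin, J. and Peng, S. (2002). Filtration-consistent nonlinear expectations and related $g$-expectations. {\em Probab. Theory Related Fields} 123, 1--27.
\item Delbaen, F. and Tang, S. (2010). Harmonic analysis of stochastic equations and backward stochastic differential equations. {\em Probab. Theory Related Fields} 146, 291--336.
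\item Ferrari, M., Laeven, R.J.A., Rosazza Gianin, E. and Zullino, M. (2026). Characterization of BSDE-induced dynamic risk measures via acceptance sets. arXiv:2611.35922.
\item Hiai, F. (1979). Representation of additive functionals on vector-valued normed K\"othe spaces. {\em Kodai Math. J.} 2, 300--313.
\item Jia, G. and Zhao, M. (2022). On the correspondence and the risk contribution for conditional coherent and deviation risk measures. arXiv:2208.13336.
\item Kunita, H. and Watanabe, S. (1967). On square integrable martingales. {\em Nagoya Math. J.} 30, 209--245.
\item Markowitz, H. (1952). Portfolio selection. {\em J. Finance} 7, 77--91.
\item Pistorius, M. and Stadje, M. (2017). On dynamic deviation measures and continuous-time portfolio optimization. {\em Ann. Appl. Probab.} 27, 3342--3384. arXiv:1604.08037.
\item Rockafellar, R.T., Uryasev, S. and Zabarankin, M. (2006). Generalized deviations in risk analysis. {\em Finance Stoch.} 10, 51--74.
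\item Stadje, M. (2018). Representation results for law invariant recursive dynamic deviation measures and risk sharing. arXiv:1811.09615.
\item Z\u{a}linescu, C. (2002). {\em Convex Analysis in General Vector Spaces}. World Scientific.
\end{list}}

\end{document}
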